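\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Chi{{\mathbb X}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Of{{\mathcal O}}
\def\Nf{{\mathcal N}}
\def\Pf{{\mathcal P}}
\def\uu{{\mathfrak u}}
\def\nn{{\mathfrak n}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Inj{\operatorname{Inj}}
\def\Sym{\operatorname{Sym}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Ker{\operatorname{Ker}}
\def\rad{\operatorname{rad}}
\def\SL{{\rm SL}}
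\def\GL{{\rm GL}}

\begin{document}
\sloppy
\title[Small boundary and Hilbert's 10th Problem]
{Projective embeddings with small boundary\\ and Hilbert's 10th Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With every polynomial $P$ over the integers we associate a connected subgroup $H$ of some $\SL(n)$. The space $\SL(n)/H$ has an equivariant completion with boundary of codimension $\ge 2$, and the set of projective completions of this kind maps onto the set of integer zeros of $P$. Hence existence and finiteness of projective embeddings with small boundary are algorithmically undecidable. We also find a homogeneous space that has a smooth completion with small boundary but no projective one, and answer two questions of Arzhantsev on Grosshans kernels of characters.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. Consider a connected affine algebraic group $G$ and a closed subgroup $H$. An {\it embedding with small boundary}, or briefly a {\it small embedding}, of $G/H$ is a normal $G$-variety containing $G/H$ as an open orbit with complement of codimension $\ge2$. A complete small embedding can exist only if $H$ is {\it epimorphic}, i.e., $\Of(G/H)=\KK$. Such completions were considered by Bien, Borel and Koll\'ar \cite{BB}, \cite{BBK}.

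The basic existence criterion is \cite[Th.~1.1]{Ar}, a variant of which goes back to \cite{BB}. For an epimorphic $H$, a projective small embedding exists if and only if the kernel of some character $\chi\in\Chi(H)$ is a {\it Grosshans subgroup}. This means that $G/\Ker(\chi)$ is quasiaffine ($\Ker(\chi)$ is {\it observable}) and has a finitely generated algebra of functions. Let $H_1$ be the common kernel of all characters of $H$. When $H_1$ is itself a Grosshans subgroup, the suitable characters fill the interior of a polyhedral cone, and they give finitely many embeddings \cite{AH}, \cite[Th.~3.3]{Ar}.

Much less is known without this hypothesis. The spaces without projective small embeddings found in \cite{BB}, \cite[Section~2]{Ar} and \cite{Av} have $\Chi(H)\cong\ZZ$, and for them a complete small embedding would automatically be projective \cite[Prop.~2.4]{Ar}. Arzhantsev \cite[Section~1]{Ar} asks for a constructive description of the suitable characters (Q1). He also asks whether one observable kernel can be Grosshans while another is not (Q3), and whether one Grosshans kernel forces $H_1$ to be Grosshans (Q4).

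Our main result is Theorem~\ref{main}. {\it From a polynomial $P$ with integer coefficients one can compute a connected subgroup $H\subset\SL(n)$ such that $\SL(n)/H$ has a complete small embedding, and its projective small embeddings map onto the set of integer zeros of $P$.} So the criterion does not extend to complete embeddings, and no algorithm can test it, even when a small completion is known to exist. In particular, (Q1) has no answer constructive enough to tell whether the set of suitable characters is empty. The answer to (Q3) turns out to be positive, and the answer to (Q4) negative.

In Section~\ref{s1} we introduce a local condition on small embeddings, called adaptedness. In Section~\ref{s2}, Nagata--Steinberg's counterexample is used to build a projective bundle over $G/H$ that discards all non-adapted embeddings. This already yields a space with a smooth complete small embedding and no projective one. In Section~\ref{s3}, Diophantine equations are encoded in the ample and effective cones of one rational elliptic surface. Section~\ref{s4} transfers these cones to adapted embeddings of a homogeneous space of a non-reductive group, and Section~\ref{s5} replaces this group by $\SL(n)$. The last two sections contain the main theorem and examples. For an earlier use of Hilbert's 10th Problem in projective geometry, see \cite{Po}.

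%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ample classes and marked bundles}\label{s1}

Put $O=G/H$, and let $X$ be a small embedding of $O$. We identify the divisor class group of $X$ with $\Pic(O)$; ample classes on $X$ are only required to be $\QQ$-Cartier. A section of a line bundle on $O$ {\it does not vanish} at $x\in X$ if $x$ is outside the closure of its zero divisor. In this case its class is Cartier at $x$. If a product does not vanish at $x$, then no factor does; if a sum does not vanish at $x$, then some summand does not.

Every line bundle on $O$ has a $G$-linearizable power \cite{KKLV}. Hence every effective line bundle on $O$ has a globally generated power.

\begin{lemma}\label{proj}
Let $\Of(O)=\KK$, and let $L$ be an ample line bundle on $O$ such that $\bigoplus_{j\ge0}H^0(O,L^j)$ is finitely generated. Then $\Proj$ of this algebra is a projective small embedding on which $L$ is ample. Every normal projective variety containing $O$ with complement of codimension $\ge2$ arises in this way.
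\end{lemma}

\begin{proof}
Since $L$ is ample, $O$ is open in $\Proj$. The chart defined by a section $s$ is $\Spec\Of(O_s)$. Removing a divisor from a normal affine variety enlarges its algebra of functions, so the boundary is small. The $G$-action comes from a linearization. For the last claim, take any ample bundle on the given variety.
\end{proof}

\begin{definition}
A {\it marked bundle} on $O$ is a globally generated $G$-equivariant vector bundle $\Nf$ with a non-zero invariant section $f$. A small embedding $X$ is {\it adapted} to it if every point of $X$ has a neighborhood $U$ such that $\Nf=\Of f\oplus\Nf'$ over $U\cap O$. It is {\it strongly adapted} if, moreover, each $\Nf'$ can be chosen to be a sum of line bundles. If a collection of marked bundles is fixed, these terms refer to all its members.
\end{definition}

Suppose that $R=\bigoplus_{\chi\in M}H^0(O,L_\chi)$ for a lattice $M$ of linearized line bundles, and let $S\subset R$ be a finite non-empty set of non-zero homogeneous elements. Write $\langle GS\rangle=\bigoplus S_\chi$ for the $G$-module generated by $S$. The bundle $\Nf(S)=\bigoplus S_\chi^*\otimes L_\chi$ is marked by the evaluation section.

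\begin{lemma}\label{free}
An embedding $X$ is adapted to $\Nf(S)$ if and only if at each point of $X$ some homogeneous element of $\langle GS\rangle$ does not vanish, and then $X$ is strongly adapted. If in addition $X$ is projective and $L_\chi$ is ample on $X$, then $R_\chi\subset\rad(\langle GS\rangle R)$.
\end{lemma}

\begin{proof}
Let $f_a$ be the components of the marked section. A local splitting is a relation $\sum f_ag_a=1$. It exists near $x$ exactly when some $f_a$ does not vanish at $x$, and then the other summands of $\Nf(S)$ form a complement. For large divisible $j$, the products $f_ag$ with $g\in R_{j\chi-\deg f_a}$ have no common zero on $X=\Proj\bigoplus_j R_{j\chi}$. The Nullstellensatz gives the last claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A projective bundle from Nagata--Steinberg's counterexample}\label{s2}

By \cite{St}, there is a six-dimensional subspace $\uu\subset\KK^9$, defined over $\QQ$, such that the common kernel of the derivations
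$$
\delta_c=\sum_{j=1}^9c_ja_j\,\partial/\partial b_j,\qquad c\in\uu,
$$
of $\KK[a_1,\dots,a_9,b_1,\dots,b_9]$ is not finitely generated. We call it Steinberg's algebra.

Fix finitely many marked bundles $(\Nf_\beta,f_\beta)$ on $O$ and integers $n\ge2$, $l\ge1$. From now on $a_0,\dots,a_9$ are vectors in $\KK^n$, regarded as homogeneous coordinates on $\Pi=\PP((\KK^n)^{10})$. On $O\times\Pi$, let $E_\beta$ be the cokernel of
$$
\uu\otimes\Of\to\Of_\Pi(1)^{\oplus 9n}\oplus(\uu\otimes\Nf_\beta),\qquad
c\mapsto(c_1a_1,\dots,c_9a_9,\ c\otimes f_\beta).
$$
It is a globally generated vector bundle, since $f_\beta$ has no zeros. Put $E=\Of^{\oplus n}\oplus\bigoplus_\beta E_\beta$. Let $O'$ be an open subset, with complement of codimension $\ge2$, in the bundle $\PP(E^{\oplus l})$ of lines in $E^{\oplus l}$. Then $\Pic(O')=\Pic(O)\oplus\ZZ\oplus\ZZ$, and we write its elements as $(L,\mu,\nu)$, where $\nu$ is the degree on the fibers.

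\begin{proposition}\label{kill}
\begin{enumerate}
\item A complete $\QQ$-factorial strongly adapted small embedding $X$ of $O$ defines a normal $\QQ$-factorial completion $X'$ of $O'$ with small boundary. Every group acting compatibly on $X\times\Pi$ and $E^{\oplus l}$ acts on $X'$. If $X$ is smooth, so is $X'$. If $L$ is ample on $X$, then $(L^j,j,1)$ is ample on $X'$ for large $j$.
\item If $(L,\mu,\nu)$ is ample on a normal projective completion of $O'$ with small boundary, then $L$ is ample on an adapted projective small embedding of $O$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $X'$ be the relative $\Proj$ of the direct image of $\Sym(E^{\oplus l})^*$ to $X\times\Pi$. Locally on $X\times\Pi$, the bundle $E^{\oplus l}$ is a sum of bundles $\Of(\Delta_i)$ with $\QQ$-Cartier divisors $\Delta_i$. So the direct image is $\bigoplus_{k_i\ge0}\Of(-\sum k_i\Delta_i)$. This algebra is normal and is locally finite over a polynomial algebra. Thus $X'\to X\times\Pi$ is a projective morphism with fibers of constant dimension, and it is a projective bundle if $X$ is smooth. All the claims follow.

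(2) The algebra
$$
\mathcal R=\bigoplus_{j\ge0}H^0\bigl(O\times\Pi,\ L^j\otimes\Of_\Pi(j\mu)\otimes\Sym^{j\nu}(E^{\oplus l})^*\bigr)
$$
is finitely generated, $\nu>0$, and $\Of(O)=\KK$. Take an ample bundle $L_0$ on $O$. For large $j$ the class $(L^j\otimes L_0^{-1},j\mu-1,j\nu)$ is effective. Since $E$ is globally generated, the symmetric powers above embed into trivial bundles. Hence $\mu>0$ and $L^j\otimes L_0^{-1}$ is effective, so $L$ is ample on $O$.

Restrict sections to a trivial line summand of $E^{\oplus l}$ and evaluate at a point of $\Pi$. This maps $\mathcal R$ onto $\bigoplus H^0(O,L^j)$. By Lemma~\ref{proj}, $L$ is ample on a projective small embedding $X$. Multiplying our class, we may assume that $L$ is very ample on $X$.

Suppose that $X$ is not adapted to $\Nf_\beta$ at a point $x$. Then for every neighborhood $U$ of $x$ and every section $g$ of $\Nf_\beta^*$ on $U\cap O$, the function $\langle g,f_\beta\rangle$ is zero at $x$.

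Restrict a homogeneous element of $\mathcal R$ to a summand $\Of\oplus E_\beta$. We get a $\uu$-invariant polynomial in $a_0,\dots,a_9$, a scalar $b_0$, vectors $b_1,\dots,b_9\in\KK^n$ and a variable $y\in\uu\otimes\Nf_\beta$, with values in $L^j$. Write it as $g_0+g_1+\cdots$ according to the degree in $y$. Invariance gives
$$
\delta_cg_0+\langle g_1,c\otimes f_\beta\rangle=0,\qquad c\in\uu,
$$
where $\delta_c$ now acts on all $n$ coordinates. Trivialize $L$ near $x$ and evaluate at $x$. The second term disappears, so $g_0(x)$ is killed by all $\delta_c$. Now set $a_0=(1,0,\dots,0)$, $b_0=1$, and set all coordinates but the first one of the other vectors equal to zero. We obtain a homomorphism from $\mathcal R$ to Steinberg's algebra.

This homomorphism is surjective. Indeed, the $(\mu,\nu)$-degrees of $a_i$, $b_0$ and $b_i$ $(i>0)$ are $(1,0)$, $(0,1)$ and $(1,1)$, and Steinberg's algebra is bigraded. As $\mu,\nu>0$, any of its bihomogeneous elements lifts to $\mathcal R$: multiply it by suitable powers of $b_0$ and of the first coordinate of $a_0$, and by a section of $L^j$ equal to $1$ at $x$. So Steinberg's algebra is finitely generated, a contradiction.
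\end{proof}

We need two situations where $O'$ is homogeneous. For the second one, take a connected closed subgroup $H\subset\GL(V)$ and $n>\dim V$. Let $\Inj(V,\KK^n)$ be the set of injective linear maps. It is an $\SL(n)$-orbit with connected stabilizer, and its complement in $\Hom(V,\KK^n)$ has codimension $\ge2$. Put
$$
O_n=\Inj(V,\KK^n)/H.
$$
Let $U$ be an $H$-submodule of a sum of copies of $V$, let $\mathcal K\subset\Hom(U,V)$ be a submodule, and let $f\in\Hom(U,V)$ be non-zero and invariant modulo $\mathcal K$. The spaces $\Hom(U,\KK^n)/(\varphi\circ\mathcal K)$ with the vectors $\varphi\circ f$, where $\varphi\in\Inj(V,\KK^n)$, form a marked bundle on $O_n$. It is globally generated, because $U$ defines a subbundle of a trivial bundle. We call it the {\it linear} marked bundle $(U,\mathcal K,f)$. These data do not depend on $n$.

\begin{lemma}\label{hom}
Let $H$ be connected. One may take for $O'$ an orbit with connected stabilizer
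\begin{enumerate}
\item of $G\times\GL(2)^{10}\times\GL(l)$, if $n=2$ and $l>\operatorname{rk}E$;
\item of $\SL(n)$, if $O=O_n$, all $\Nf_\beta$ are linear, $l=1$, and $n$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the set where all $a_j$ are non-zero and the tensor in $E\otimes\KK^l$ has maximal rank. The stabilizer is an extension of $H$ by a connected group.

(2) Put $V'=V\oplus\KK^{10}\oplus\KK\oplus\bigoplus_\beta(\KK^9\oplus U_\beta^{\oplus6})$. By construction, $\PP(E)$ is the image of an open subset of $\Hom(V',\KK^n)$ under a smooth equivariant morphism with connected fibers. Two maps in one fiber differ by a linear automorphism of $V'$. For $n>\dim V'$, take the image of $\Inj(V',\KK^n)$.
\end{proof}

\begin{theorem}\label{smooth}
There is a homogeneous space of some $\SL(n)$, with connected stabilizer, that has a smooth complete small embedding and no projective small embedding.
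\end{theorem}

\begin{proof}
Take a smooth complete non-projective toric variety $X_1$, see \cite{Oda}. By \cite{Cox}, it is the quotient, by a free action of a torus $T$, of the complement in $\KK^r$ of finitely many coordinate subspaces. Write $\KK^r=\Hom(V,\KK)$. Then these subspaces are the annihilators of some submodules $U_\beta\subset V$. Put
$$
X_n=\{\varphi\in\Hom(V,\KK^n):\varphi|_{U_\beta}\ne0\text{ for all }\beta\}/T.
$$
This smooth prevariety is separated and complete. Indeed, take a point $(\varphi_1,\dots,\varphi_r)$ with non-zero $\varphi_i$ over a discretely valued field. Which of its $T$-translates extend over the valuation ring depends only on the minimal valuations of the coordinates of each $\varphi_i$. So the valuative criterion reduces to the case $n=1$. Thus $X_n$ is a complete small embedding of $O_n=\Inj(V,\KK^n)/T$. It is not projective, as it contains $X_1$.

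The embedding $X_n$ is strongly adapted to the linear marked bundles $(U_\beta,0,\text{inclusion})$. Let $X$ be any complete small embedding adapted to them. At a point of $X$, for each $\beta$ some coordinate of $\varphi|_{U_\beta}$ does not vanish. These coordinates define an affine chart of $X_n$, so the identity of $O_n$ extends to a morphism $X\to X_n$. It contracts no divisors and $X_n$ is smooth, so it is an isomorphism. It remains to apply Proposition~\ref{kill} and Lemma~\ref{hom}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An elliptic surface and Diophantine equations}\label{s3}

Fix a pencil of curves of bidegree $(2,2)$ on $\PP^1\times\PP^1$, defined over $\QQ$, with eight distinct base points and with no member containing a line of a ruling. A general pencil will do, since curves containing such a line have codimension two. The total space of the pencil is a smooth surface $Y=\{g=0\}\subset(\PP^1)^3$ of degree $(2,2,1)$.

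Let $D_0,D_1,F$ be the classes on $Y$ coming from the three factors, and let $N_Y\cong\QQ^3$ be their span. A class in $N_Y$ is called effective if some positive multiple of it is. For $n\in\ZZ$ put
$$
D_n=(1-n)D_0+nD_1+\tfrac{n(n-1)}2F,\qquad E_n=2D_n+2D_{n+1}-F.
$$
From $D_0\cdot D_1=1$, $D_0\cdot F=D_1\cdot F=2$ and $D_0^2=D_1^2=F^2=0$ one gets
$$
D_n\cdot D_j=(n-j)^2,\quad D_n\cdot E_j=4(n-j)(n-j-1),\quad D_n\cdot F=2,\quad E_n\cdot F=8.
$$

The classes $D_0,D_1$ define the blow-down $Y\to\PP^1\times\PP^1$, with exceptional divisor $E_0$. The other two projections to $\PP^1\times\PP^1$ are finite double covers. Their involutions, familiar from \cite{QRT}, fix $F$ and act by $D_n\mapsto D_{-n}$ and $D_n\mapsto D_{2-n}$. For instance, the involution fixing $D_1$ sends $D_0$ to $2D_1+F-D_0$ by the projection formula. Hence every pair $D_n,D_{n+1}$ defines a blow-down to $\PP^1\times\PP^1$ with exceptional divisor $E_n$.

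Each of the maps $D\mapsto D\cdot D_\xi$ and $D\mapsto\frac14D\cdot E_\xi$ identifies $N_Y$ with the space of polynomials in $\xi$ of degree $\le2$. In both cases the coefficient of $\xi^2$ is $\frac12D\cdot F$.

\begin{lemma}\label{surf}
Let $D\in N_Y$.
\begin{enumerate}
\item $D$ is effective if and only if $D\cdot D_n\ge0$ for all $n$.
\item If $D\cdot E_n\ge0$ for all $n$, then $D$ is semiample. It is ample if and only if $D\cdot F>0$ and $D\cdot E_n>0$ for all $n$.
\item If $D$ is not ample and $D'\in N_Y$ is ample, then $D+cD'$ is semiample and not ample for some rational $c\ge0$.
\item Let $\sigma\subset N_Y$ be a cone spanned by finitely many classes having positive intersection with $F$. Then the part of $R_Y=\bigoplus_{D\in\ZZ^3}H^0(Y,D)$ with degrees in $\sigma$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial of degree $\le 2$ that is non-negative on $\ZZ$ and takes its least value on $\ZZ$ at $n$ is a non-negative combination of $1$, $(\xi-n)(\xi-n-1)$ and $(\xi-n)(\xi-n+1)$. Up to positive factors, these polynomials correspond to $F,E_n,E_{n-1}$ under the first identification and to $F,D_{n+1},D_n$ under the second. As $F$ and all $D_n$ are base point free, we get (1) and the first part of (2). The inequalities in the second part survive subtracting a small ample class, which proves (2).

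In (3), take $c=\max(0,\sup_n(-D\cdot E_n/D'\cdot E_n))$. The supremum is either attained or equal to the limit at infinity, so it is rational.

For (4), note that an effective class with $D\cdot E_n<0$ lies in the cone spanned by $D_n,D_{n+1},E_n$. So the effective cone is the union of these cones and the cones spanned by $D_n,D_{n+1},F$. Over a cone of the first kind, sections are products of sections from $\PP^1\times\PP^1$ with powers of the equation of $E_n$. Over a cone of the second kind, finite generation is Zariski's lemma on semiample classes \cite[Lemma~2.8]{HK}. If $D$ lies in one of these two cones and $D\cdot F>0$, then the vertex of the parabola $D\cdot D_\xi$ has abscissa in $[n,n+1]$. This abscissa is bounded on $\sigma\setminus\{0\}$, so finitely many cones suffice.
\end{proof}

\begin{definition}
A {\it $Y$-system} consists of a finite-dimensional rational vector space $\Lambda_\QQ$, surjective linear maps $q_1,\dots,q_m:\Lambda_\QQ\to N_Y$ with $m\ge2$, a partition $\{1,\dots,m\}=I\sqcup J$, and a vector $\theta$ such that each $q_i(\theta)$ has positive coordinates in the basis $D_0,D_1,F$. Put
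\begin{gather*}
\Omega=\{\lambda: q_i(\lambda)\text{ is ample for }i\in I\text{ and not effective for }i\in J\},\\
\Omega^+=\{\lambda\in\Omega: q_i(\lambda)\cdot F>0\text{ for all }i\}.
\end{gather*}
Both sets are open and stable under positive scalars.
\end{definition}

We say that a point of $\QQ^d$ is {\it close} to a point of $\ZZ^d$ if their coordinates differ by less than $1/4$.

\begin{proposition}\label{dioph}
For $P\in\ZZ[\xi_1,\dots,\xi_d]$ one can construct a $Y$-system and linear forms $\alpha_0,\dots,\alpha_d$ on $\Lambda_\QQ$ with the following properties. On $\Omega$ one has $\alpha_0>0$, and $(\alpha_1/\alpha_0,\dots,\alpha_d/\alpha_0)$ is close to an integer zero of $P$. Every integer zero is the value of this vector at a point of $\Omega^+$.
\end{proposition}

\begin{proof}
Introduce new unknowns for intermediate results and use $2ab=(a+b)^2-a^2-b^2$. This standard step replaces $P=0$ by a system $\ell_k(1,n_1,\dots,n_e,n_1^2,\dots,n_e^2)=0$, where the $\ell_k$ are integral linear forms. Its integer solutions project onto the zeros of $P$. Choose an integer $c\ge4$ exceeding the sum of the absolute values of the coefficients of each $\ell_k$.

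Let $\Lambda_\QQ$ consist of the tuples $(\alpha_0,\alpha_j,\beta_j,\rho_j)_{1\le j\le e}$, where $\rho_j\in\QQ[\xi]$ has degree $\le2$ and the numbers $\alpha_j,\beta_j$ satisfy $\ell_k(\alpha_0,\alpha_1,\dots,\alpha_e,\beta_1,\dots,\beta_e)=0$ for all $k$. Each $j$ contributes five maps $q_i$. One of them has $i\in J$ and is defined by $q_i\cdot D_\xi=\rho_j$. The other four have $i\in I$, and for them $\frac14q_i\cdot E_\xi$ is one of
$$
\rho_j+\alpha_0\pm c(\alpha_0\xi-\alpha_j),\qquad \rho_j+\alpha_0\pm c(\alpha_0\xi^2-\beta_j).
$$
All these maps are surjective. Define $\theta$ by $\alpha_0=\alpha_j=\beta_j=0$ and $\rho_j=4\xi^2-2\xi+2$. Then $q_i(\theta)$ is $3D_0+D_1+\frac12F$ for $i\in J$, and $D_0+3D_1+F$ for $i\in I$.

At a point of $\Omega$ there are integers $n_j$ with $\rho_j(n_j)<0$, while the other four polynomials are positive at $n_j$. Hence
$$
\alpha_0>c|\alpha_0n_j-\alpha_j|,\qquad\alpha_0>c|\alpha_0n_j^2-\beta_j|.
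$$
So the integers $\ell_k(1,n_j,n_j^2)$ have absolute value less than $1$, and thus vanish.

Conversely, given a solution, take $\alpha_0=1$, $\alpha_j=n_j$, $\beta_j=n_j^2$ and $\rho_j=N(\xi-n_j)^2-\frac12$. For large $N$ this point lies in $\Omega^+$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The basic construction}\label{s4}

We call a group {\it graded} if it has the form $(\KK^\times\times\prod_j\GL(V_j))\ltimes N$, where $N$ is unipotent and the weights of $\KK^\times$ on $\operatorname{Lie}N$ are non-zero and of the same sign.

\begin{theorem}\label{basic}
For every $Y$-system one can construct a homogeneous space $O$ of a graded group with connected stabilizer, finitely many marked bundles on $O$, and a linear map $\pi:\Pic(O)_\QQ\to\Lambda_\QQ$ such that
\begin{enumerate}
\item $\pi$ maps ample classes of adapted projective small embeddings to $\Omega$;
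\item the images of ample classes of $\QQ$-factorial strongly adapted projective small embeddings are dense in $\Omega^+$;
\item $O$ has a $\QQ$-factorial strongly adapted complete small embedding.
\end{enumerate}
\end{theorem}

The proof occupies this section. We shall find a projective small embedding with special points $o_1,\dots,o_m$. Its small modifications at $o_i$ will be governed by $q_i$ and the geometry of $Y$.

\smallskip

{\it Equations.} Let $r=\dim\Lambda_\QQ$. For each $i$, choose a basis $h_{i1},\dots,h_{ir}$ of $\Lambda_\QQ$ that $q_i$ sends to $D_0,D_1,F,0,\dots,0$ and in which $\theta$ has positive coordinates. Let $\Lambda$ be a lattice containing all $h_{ij}$, and let $C\ni\theta$ be the open cone of vectors with positive coordinates in all these bases. Choose a basis $\tau_1,\dots,\tau_r$ of $\Lambda$ in $C$ and put $\tau=\tau_{r+1}=\tau_1+\dots+\tau_r$. Multiplying $\theta$, assume that its coordinates in all the bases $h_{ij}$ are integers and that $\theta-\tau\in C$.

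Introduce the following $\Lambda$-graded variables:
\begin{itemize}
\item $t\in\KK^2$ of degree $\tau$, and $s_j\in\KK^2$ of degree $-\tau_j$, $1\le j\le r+1$;
\item $u\in\KK$ and $v=(v_1,v_2)\in\KK^2$ of degree $0$;
\item $x_i=(x_{i1},\dots,x_{ir})$, $1\le i\le m$, where $x_{ij}$ has degree $h_{ij}$ and lies in $\KK^2$ for $j\le3$ and in $\KK$ for $j>3$;
\item $z_{ia}\in\KK^2$ of degree $\tau-\theta$, one for each monomial $f_{ia}$ in $x_i$ of degree $\theta$.
\end{itemize}
Write $y=(u,v,x,z)$ and $f_i=(f_{ia})_a$. Thus $f_i\ne0$ means that all of $x_{i1},\dots,x_{ir}$ are non-zero. Put $p_i=v_1-iv_2$, $p=p_1\cdots p_m$, $p_i^*=p/p_i$, and consider the vector of polynomials
$$
\Phi_i=\Bigl(g(x_{i1},x_{i2},x_{i3}),\ \ (x_j)_{j\ne i},\ \ ut-\sum_af_{ia}z_{ia}\Bigr).
$$

Since $Y$ is smooth, the Jacobian matrix of $\Psi_i=(p,p_i^*\Phi_i)$ with respect to $y$ is surjective at the zeros of $\Psi_i$ with $p_i^*\ne0$ and $f_i\ne0$. The last inequality holds at such zeros when $u\ne0$ and $t\ne0$. So there is $k_0$ such that, for every $i$, the ideal $(t)^{k_0}$ annihilates the cokernel of this matrix over $\KK[t,y][1/uv_2p_i^*]/(\Psi_i)$.

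Take $k\ge2k_0+2$. Let $Q_0(\eta)$ be a binary form of degree $k$, and let $Q_i(\eta)$ be a vector of such forms of the same size as $\Phi_i$. All their coefficients are new variables. Our equations are
\begin{equation}\label{eq}
p=Q_0(t),\qquad p_i^*\Phi_i=Q_i(t),\quad i=1,\dots,m.
\end{equation}
Homogeneity determines the degrees of the new variables. We take $k$ so large that these degrees lie in $-C$.

Let $W$ be the set of solutions with $t\ne0$ and all $s_j\ne0$. It is a bundle of affine spaces over $(\KK^2\setminus0)^{r+2}$. Put $R=\Of(W)$. On $W$ the forms $p_jQ_j-\Phi_jQ_0$ vanish at $\eta=t$, so
\begin{equation}\label{tilde}
p_jQ_j(\eta)-\Phi_jQ_0(\eta)=\det(\eta,t)\,\widetilde Q_j(\eta),\qquad j=1,\dots,m,
\end{equation}
where the coefficients of $\widetilde Q_j$ are regular wherever $t\ne0$. Their degrees also lie in $-C$. Let $A\subset R$ be generated by all the variables and these coefficients.

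\smallskip

{\it A finer grading.} Let $M$ be a lattice with basis $e_0,\dots,e_{r+1}$, and define $\pi:M\to\Lambda$ by $\pi(e_0)=\tau$, $\pi(e_j)=-\tau_j$. The kernel is spanned by $e_0+\dots+e_r$ and $e_0+e_{r+1}$. Choose in it independent vectors $\kappa,\kappa'$ with positive coordinates, and put $\chi_0=\kappa+\kappa'$. Fix lifts $\hat h_{ij}\in M$ of $h_{ij}$ and set
$$
\deg t=e_0,\quad\deg s_j=e_j,\quad\deg v=N_1\kappa,\quad\deg x_{ij}=\hat h_{ij}+N_2\kappa',\quad\deg u=N_3\kappa'.
$$
The $M$-degrees of $z,Q,\widetilde Q$ are determined by homogeneity. For $0\ll N_1\ll N_2\ll N_3$ we have:
\begin{enumerate}
\item[(a)] all coordinates of the degrees of the variables $y$ and $Q$ exceed $k$;
\item[(b)] some linear form $\phi$ with $\phi(\chi_0)=0$ is negative on the degrees of all generators of $A$ except $t$ and $v$.
\end{enumerate}
For (b), fix $N_1$ and start with any form with $\phi(\kappa)=1$, $\phi(\kappa')=-1$. Add a large multiple of $\psi\circ\pi$, where $\psi(\tau_1)=\dots=\psi(\tau_r)=1$. This makes $\phi$ negative on $\deg s_j$ and on $\deg Q_0=mN_1\kappa-ke_0$. The degrees of the remaining generators contain a large positive multiple of $\kappa'$ once $N_2$ and then $N_3$ are chosen large.

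The torus $T$ with character lattice $M$ acts freely on $W$. The quotient $O=W/T$ is a bundle of affine spaces over $(\PP^1)^{r+2}$. Thus $\Pic(O)=M$ and $R=\bigoplus_{\chi\in M}H^0(O,L_\chi)$.

\begin{lemma}\label{group}
A graded group $G$ acts transitively on $W$, commuting with $T$. Its stabilizers on $O$ are connected, and its unipotent radical changes each variable by an element of $(t)$.
\end{lemma}

\begin{proof}
Give weight $0$ to $t,s$, weight $1$ to $v,x$, and a large weight to $u$. Homogeneity of \eqref{eq} assigns positive weights to $z$ and $Q$, and we get an action of $\KK^\times$. One copy of $\GL(2)$ acts naturally on $t,z,Q$, and a further copy acts on each $s_j$.

Let $N$ be the group of $M$-graded automorphisms of the polynomial ring that fix $t$, $s$ and the difference of the two sides of each equation, and add to every other variable an element of $(t)$ whose terms have smaller weight. The $M$-homogeneous components are finite-dimensional, so $N$ is a unipotent algebraic group. The group $G=(\KK^\times\times\GL(2)^{r+2})\ltimes N$ is graded.

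Translate $y$ by elements of $(t)^{k+1}\KK[t,s]$ of the appropriate degrees. The left sides of \eqref{eq} change by elements of $(t)^{k+1}$ of smaller weight, and this can be compensated by changing $Q$. So the translation extends to an element of $N$. One may also add $\det(\eta,t)c(\eta)$ to any of the forms, where $c$ has coefficients in $\KK[t,s]$ of the appropriate degree. By (a), these two kinds of transformations make $N$ transitive on the fibers of $W\to(\KK^2\setminus0)^{r+2}$. The stabilizer of a point of $O$ with $y=Q=0$ is generated by $\KK^\times$, Borel subgroups of the factors $\GL(2)$, and a subgroup of $N$. Hence it is connected.
\end{proof}

{\it A projective model.} By (a), $A_0=\KK$. So the quotient
$$
\overline X=\Proj\bigoplus_{j\ge0}A_{j\chi_0}
$$
of the set of $\chi_0$-semistable points of $\Spec A$ is projective. The charts defined by monomials in $t,s$ show that $O$ is open in $\overline X$.

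Fix $i$, and denote by $w$ the list of the variables $s,z,Q_0,Q_i$ and $\widetilde Q_j$ $(j\ne i)$. Their $\Lambda$-degrees lie in $-C$. After inverting $v_2p_i^*$, formula \eqref{tilde} expresses $Q_j$, $j\ne i$, through $t,y,w$, and the $j$-th group of equations becomes a consequence of $p=Q_0(t)$. Also $\widetilde Q_i$ is expressed through these variables, because
$$
p_i^*\det(\eta,t)\widetilde Q_i(\eta)=Q_0(t)Q_i(\eta)-Q_i(t)Q_0(\eta).
$$
Put $\Psi_i'=\Psi_i-(Q_0(t),Q_i(t))$. We get a surjection
\begin{equation}\label{chart}
\KK[t,u,v,x,w][1/v_2p_i^*]/(\Psi_i')\to A[1/v_2p_i^*],
\end{equation}
which is an isomorphism outside $t=0$. Let $\Pf=\KK[t,u,v,x,w][1/uv_2p_i^*]$, and
$$
A'=A[1/uv_2p_i^*],\qquad R'=R[1/uv_2p_i^*],\qquad B=\Pf/(\Psi_i).
$$

The algebra $B\cong(\KK[x_i]/(g))[u^{\pm1},v_2^{\pm1},w]$ is a domain in which $t\ne0$, and it is a complete intersection. The schemes $\Psi_i=0$ and $\Psi_i'=0$ have the same intersection with $t=0$. By dimension, $\Pf/(\Psi_i')$ has no component inside $t=0$. It is therefore a complete intersection without $(t)$-torsion, so $A'=\Pf/(\Psi_i')$.

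Some product of positive powers of $u$ and $v_2p_i^*$ has degree proportional to $\chi_0$. Hence $\Spec A_0'$ is a chart of $\overline X$. Let $o_i\in\overline X$ be the image of the point $u=v_2=1$, $v_1=i$, $t=x=w=0$. Let $\nn\subset A'_0$ and $\nn_B\subset B_0$ be the maximal ideals defined by this point.

\begin{lemma}\label{geom}
\begin{enumerate}
\item Semistable points with $t=p_i=f_i=0$ or $t=p_i=w=0$ lie over $o_i$.
\item The fiber of $\Spec A'$ over $o_i$ is contained in $\{t=0\}$. The same holds for the fiber of $\Spec B$ over $\nn_B$, which contains $\{f_i=0\}$ and $\{w=0\}$.
\item The algebras $R$ and $A$ coincide over $\overline X\setminus\{o_1,\dots,o_m\}$. The normalization $X_0$ of $\overline X$ is a projective small embedding of $O$. It is $\QQ$-factorial over a punctured neighborhood of each $o_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (b), a semistable point with $t=0$ has $v\ne0$. Hence exactly one $p_i$ vanishes there, $v_2p_i^*\ne0$, and $x_j=0$ for $j\ne i$. By the definition of $C$, a non-constant monomial in $x_i,w$ of $\Lambda$-degree zero involves a variable from $w$ and a coordinate of each of $x_{i1},\dots,x_{ir}$. Conversely, if $f_i\ne0$ and $w\ne0$ at a point, some such monomial is non-zero there.

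Thus, at a point as in (1), the only non-zero monomials of $\Lambda$-degree zero are those in $u,v$. Semistability forces $u\ne0$, and the point lies over $o_i$. The same remarks prove the claims on $B$, where $ut=\sum f_{ia}z_{ia}$.

In $A'$, the last two equations of the $i$-th group can be written as
$$
u(1-\Theta)t=\sum_af_{ia}z_{ia},
$$
where $\Theta$ is a $2\times2$ matrix with entries in $\nn$. Over the neighborhood $\det(1-\Theta)\ne0$ of $o_i$, the inequality $t\ne0$ implies $f_i\ne0$ and $w\ne0$. This gives (2). Together with (1), it also shows that $f_i\ne0$ over the punctured neighborhood. So the stabilizers of $T$ are finite there, and a power of every $L_\chi$ descends to the quotient.

Finally, take a semistable point that is not over any $o_i$. If $t\ne0$, then $\Spec A$ is smooth at it. If $t=p_i=0$, then $f_i\ne0$, and the Jacobian matrix of $\Psi_i'$ with respect to $y$ is surjective. So the source of \eqref{chart} is smooth at this point, with $t_1,t_2$ among the local parameters, and \eqref{chart} is an isomorphism there. In both cases the complement of $W$ has codimension $\ge2$ near the point. Thus $R=A$ over $\overline X\setminus\{o_1,\dots,o_m\}$. As in Lemma~\ref{proj}, this set is normal and contains no boundary divisor. The rest of $X_0$ is finite.
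\end{proof}

{\it The local structure at $o_i$.} The algebra of functions on $\Spec A'\setminus\{t=0\}$ is $R'$. The corresponding subset of $\Spec B$ has complement of codimension two in the smooth variety $\{f_i\ne0\}$. So its algebra of functions is
$$
R_B=R_Y[x_{i4}^{\pm1},\dots,x_{ir}^{\pm1},u^{\pm1},v_2^{\pm1}][w].
$$

\begin{lemma}\label{formal}
Let hats denote the completions at $\nn$ and $\nn_B$. There is a graded isomorphism $R'\otimes_{A'_0}\widehat{A'_0}\cong R_B\otimes_{B_0}\widehat{B_0}$ taking $\widehat{A'_0}$ to $\widehat{B_0}$. It induces graded isomorphisms
$$
R'/\rad(t,p_i,f_i)\cong R_B/\rad(f_i),\qquad R'/\rad(t,p_i,w)\cong R_B/(w).
$$
\end{lemma}

\begin{proof}
We use the Newton iteration of Tougeron and Elkik, cf.~\cite{El}. Since $\Psi_i'\equiv\Psi_i\bmod(t)^k$, the choice of $k_0$ gives in $\Pf$
$$
\Psi_i'-\Psi_i=\frac{\partial\Psi_i}{\partial y}\,\zeta+\Xi\,\Psi_i,
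$$
where the vector $\zeta$ and the matrix $\Xi$ have homogeneous entries in $(t)^{k-k_0}$. The substitution $\gamma:y\mapsto y+\zeta$ is a graded automorphism modulo every power of $(t)$, and
$$
(1+\Xi)\gamma(\Psi_i)\equiv\Psi_i'\mod(t)^{2(k-k_0)}.
$$
As $2(k-k_0)>k$, we may replace $\Psi_i'$ by $\gamma^{-1}((1+\Xi)^{-1}\Psi_i')$ and repeat with a larger exponent. In the limit we get compatible graded isomorphisms $A'/(t)^j\cong B/(t)^j$ that fix $t$ and are the identity for $j=1$.

By Lemma~\ref{geom}(2), both $\nn A'$ and $\nn_BB$ contain a power of $(t)$. Hence we have compatible isomorphisms $A'/\nn^jA'\cong B/\nn_B^jB$. The homogeneous components of $A'$ and $B$ are finite modules over $A_0'$ and $B_0$. Passing to the limit in each degree gives $A'\otimes\widehat{A'_0}\cong B\otimes\widehat{B_0}$. Taking functions on the complement of $t=0$ commutes with flat base change, and this proves the first claim.

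The ideals $(t,p_i,f_i)$ and $(t,p_i,w)$ contain $(t)$, so they are preserved by these isomorphisms. In $B$ they equal $(f_i)$ and $(w)$. By Lemma~\ref{geom}, their radicals contain $\nn$ and $\nn_B$, respectively. So the quotients in question are unchanged by completion.
\end{proof}

We can now define the marked bundles $\Nf(S_0),\dots,\Nf(S_m)$. Let $S_0$ be a basis of a component $A_{j\chi_0}$, $j>0$, that has no common zeros on $\overline X$. Put
$$
S_i=\{t,p_i,f_i\}\quad(i\in I),\qquad S_i=\{t,p_i,w\}\quad(i\in J).
$$

\begin{lemma}\label{test}
Let $\chi\in M$. The inclusions $R'_{j\chi}\subset\rad(\langle GS_i\rangle R')$ hold for all $j>0$ if and only if the class $D=q_i(\pi\chi)$ is ample (for $i\in I$), respectively not effective (for $i\in J$).
\end{lemma}

\begin{proof}
First replace $\langle GS_i\rangle$ by $S_i$. By Lemma~\ref{formal} we may work in $R_B$. For $i\in J$ the claim is clear, since $R_B/(w)$ is a Laurent polynomial ring over $R_Y$.

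Let $i\in I$. Up to units, the $f_{ia}$ are sections generating the line bundle $q_i(\theta)$ on $Y$. By Serre vanishing, every section of an ample class lies in $\rad(f_i)$. If $D$ is ample, all the coefficients in $R_Y$ of an element of $(R_B)_{j\chi}$ have ample classes. This gives the inclusions.

If $D$ is not ample, take $c$ as in Lemma~\ref{surf}(3) for $D'=q_i(\tau)$. There is a curve $\Gamma\subset Y$ with $(D+cD')\cdot\Gamma=0$. For divisible $j$, some section $b$ of $j(D+cD')$ is non-zero on $\Gamma$. No power of $b$ lies in $(f_i)$, because for every $j'$ all sections of $j'(D+cD')-q_i(\theta)$ vanish on $\Gamma$. Multiply $b$ by the $jc$-th power of a coordinate of $s_{r+1}$ and by a suitable unit. We get an element of degree $j\chi$ outside $\rad(f_i)$.

It remains to see that $\langle GS_i\rangle\subset\rad(S_iR')$. The translates of $t$ and $p_i$ lie in $(t,p_i)$ by Lemma~\ref{group}. For the translates of $f_i$, respectively $w$, apply what has been proved to their degrees.
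\end{proof}

\begin{proof}[Proof of Theorem~\ref{basic}]
(1) Let $L_\chi$ be ample on an adapted projective small embedding $X$. Adaptedness to $\Nf(S_0)$ makes $L_{\chi_0}$ semiample on $X$. So all classes $j\chi+j'\chi_0$ with $j>0$, $j'\ge0$ are ample. By Lemma~\ref{free}, $R'_{j\chi}\subset\rad(\langle GS_i\rangle R')$ for each $i$. Lemma~\ref{test} gives $\pi\chi\in\Omega$.

(2) Let $\sigma$ be a full-dimensional polyhedral cone in $\Omega^+\cup\{0\}$. A superscript $\sigma$ will denote the part of an algebra with degrees in $\pi^{-1}(\sigma)$. The coefficients in $R_Y$ of elements of $R_B^\sigma$ have classes in the cone spanned by $q_i(\sigma)$ and the ample classes $-q_i(\pi\deg w)$. By Lemma~\ref{surf}(4) and Gordan's lemma, $R_B^\sigma$ is finitely generated. By Lemma~\ref{formal} and faithful flatness, finitely many elements generate $(R')^\sigma$ after localization at $\nn$. At the other maximal ideals of $A_0'$ it coincides with $(A')^\sigma$. Thus $\overline X$ has a finite covering by charts $\{h\ne0\}$ such that all the algebras $R[1/h]^\sigma$ are finitely generated.

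Choose $\chi\in M\cap\pi^{-1}(\sigma)$ outside all proper subspaces of $M_\QQ$ spanned by degrees of their generators. The sheaf of algebras $\bigoplus_{j\ge0}\Of_{X_0}(j\chi)$ is finitely generated. So its $\Proj$ is a normal variety $X$ with a small projective morphism to $X_0$ \cite[Lemma~6.2]{KM}. It is a small embedding of $O$, and $\chi+j\chi_0$ is ample on it for large $j$.

At each point of $X$ some monomial in the generators, of degree a positive multiple of $\chi$, does not vanish. The degrees of its factors span $M_\QQ$, so $X$ is $\QQ$-factorial. For a point over $o_i$, Lemma~\ref{test} puts a power of this monomial in $\langle GS_i\rangle R'$. Over any other point of $\overline X$, Lemma~\ref{geom}(1) provides a non-vanishing element of $S_iA$ of degree a multiple of $\chi_0$. Also $S_0$ has no common zeros on $X$. By Lemma~\ref{free}, $X$ is strongly adapted.

(3) The preceding argument is local over $\overline X$. Near $o_i$ it uses only the conditions on $q_i$, and away from all the $o_i$ it works for any full-dimensional cone. Since $q_i$ is surjective, the conditions on $q_i$ alone hold on some open cone: take a neighborhood of a preimage of $q_i(\theta)$ if $i\in I$, and of $D_0-F$ if $i\in J$.

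The set $\Sigma$ of non-$\QQ$-factorial points of $X_0$ is closed and $G$-stable. Its points over the $o_i$ are isolated in it by Lemma~\ref{geom}(3), hence $G$-fixed. Each relative $\Proj$ is an isomorphism outside $\Sigma$. So we may use a separate character over each $o_i$, and one more over the rest of $\Sigma$, and glue the results over $G$-stable open subsets of $X_0$. We get a $\QQ$-factorial strongly adapted small embedding that is proper over $X_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Passage to the special linear group}\label{s5}

We shall fiber a homogeneous space of $\SL(n)$ over a projective quotient by a graded group. The quotient is of the kind studied in \cite{BDHK}, but in our case it can be written down directly.

\begin{proposition}\label{sl}
Let $O=G/H$, where $G$ is graded and $H$ is connected. One can construct a connected subgroup $\widehat H\subset\GL(V)$ and finitely many linear marked bundles on the spaces $O_n=\Inj(V,\KK^n)/\widehat H$, $n>\dim V$, such that $O$ is a subvariety of $O_n$ and
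\begin{enumerate}
\item a $\QQ$-factorial complete small embedding $X$ of $O$ defines a $\QQ$-factorial strongly adapted complete small embedding $\widetilde X$ of $O_n$; a multiple of every ample class of $X$ extends to an ample class of $\widetilde X$;
\item if a class is ample on an adapted projective small embedding of $O_n$, then its restriction is ample on a projective small embedding of $O$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=(\KK^\times\times\prod_{j\ge1}\GL(V_j))\ltimes N$. The group $G$ acts on $N$ by conjugations and left translations, and $\KK^\times$ defines a grading of $\Of(N)$, which we take to be positive. Choose homogeneous linear coordinates on $N\cong\operatorname{Lie}N$. Let $V_0\subset\Of(N)$ be the $G$-module of polynomials of weight at most $d$, where $d$ bounds the weights of the coordinates. Let $Z$ be the kernel of the multiplication $\Sym^2V_0\to\Of(N)$, and let $V_+$ be the sum of $Z$ and a line of weight one. Put
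$$
V=V_0\oplus V_+\oplus\bigoplus_{j\ge1}V_j,\qquad\widehat G=G\times\KK^\times,\qquad\widehat H=H\times\KK^\times,
$$
where the new factor $\KK^\times$ acts by scalars on $V_0\oplus V_+$. Then $\widehat G\subset\GL(V)$, and $O$ is a fiber of $O_n\to\Inj(V,\KK^n)/\widehat G$.

Let $\Pf\subset\Hom(V,\KK^n)$ be the set of maps $\varphi$ such that $\varphi(1)\ne0$ and all $\varphi|_{V_j}$, $j\ge1$, are injective. It maps to a product $B_0$ of $\PP^{n-1}$ and Grassmannians. Let $\Gamma\subset\widehat G$ be generated by all the factors except the grading torus.

Over a standard chart of $B_0$, each $\Gamma$-orbit has a unique normal form, reached by a unique element of $\Gamma$. Namely, first make the $a$-th coordinate of $\varphi(1)$ equal to $1$, for a fixed $a$, and bring the matrices $\varphi|_{V_j}$ to reduced echelon form. Then use $N$ to make the $a$-th coordinate of $\varphi(\xi)$ zero for all coordinates $\xi$ on $N$; these equations are solved uniquely by induction on the weight. The normal forms constitute a product of the chart with an affine space, on which the grading torus acts linearly with non-zero weights of one sign. The origin corresponds to the set
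$$
\mathcal Z=\{\varphi\in\Pf:\ \varphi|_{V_+}=0,\ \ \varphi|_{V_0}=\varepsilon\otimes\varphi(1),\ \ \varepsilon\text{ is evaluation at a point of }N\}.
$$
Thus $B=(\Pf\setminus\mathcal Z)/\widehat G$ is a bundle of weighted projective spaces over $B_0$. It is a projective variety containing $\Inj(V,\KK^n)/\widehat G$ as an open orbit.

As marked bundles we take $(U,\mathfrak{sl}(U),\text{inclusion})$ for $U=\KK\cdot1$ and $U=V_j$, $j\ge1$, and one more bundle $\Nf$. For $\varepsilon\in V_0^*$, let $\partial_\varepsilon:Z\to V_0$ be induced by $ab\mapsto\varepsilon(a)b+\varepsilon(b)a$. Define $\Nf$ by
$$
U=V_0\oplus V_+\oplus Z,\qquad\mathcal K=\{(\varepsilon\otimes1,0,\partial_\varepsilon):\varepsilon\in V_0^*\},\qquad f=(\mathrm{id},\mathrm{id},0).
$$
In all cases $\varphi\circ\mathcal K$ has constant dimension on $\Pf$, so our bundles extend to $\Pf$. The marked sections of the first kind have no zeros on $\Pf$.

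The section of $\Nf$ vanishes exactly on $\mathcal Z$. Indeed, its vanishing means that $\varphi|_{V_+}=0$ and $\varphi|_{V_0}=\varepsilon\otimes\varphi(1)$, where $\varepsilon(1)=1$ and $\Sym^2\varepsilon$ is zero on $Z$. The last condition gives $\varepsilon(ab)=\varepsilon(a)\varepsilon(b)$ whenever $a,b,ab\in V_0$, and it holds precisely for evaluations.

\smallskip

(1) Put $\widetilde X=(X\times(\Pf\setminus\mathcal Z))/\widehat G$. Over a standard chart of $B$, it is the quotient of the product of $X$ and an affine space by a finite subgroup of the grading torus. This quotient exists, since $X$ is covered by torus-stable affine open subsets by Sumihiro's theorem, see \cite{KKLV}. Hence $\widetilde X$ is a complete $\QQ$-factorial small embedding of $O_n$.

A power of an ample linearized bundle on $X$ descends to a relatively ample bundle for $\widetilde X\to B$, and a twist from $B$ makes it ample. Near any orbit of the grading torus in $(\Pf\setminus\mathcal Z)/\Gamma$, each marked section can be completed to a basis of homogeneous sections. So $\widetilde X$ is strongly adapted.

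\smallskip

(2) Let $\widetilde X$ be an adapted projective small embedding. A local splitting for $(U,\mathfrak{sl}(U),\text{inclusion})$ gives a left inverse $\psi$ to $\varphi|_U$. The idempotent matrix $\varphi\psi$ extends across the boundary, and so does its image. Hence $O_n\to B_0$ extends to $\widetilde X$.

Over a chart of $B_0$, let $\zeta_1,\zeta_2,\dots$ be the weighted homogeneous coordinates on $B$. The marked section of $\Nf$ vanishes on $\mathcal Z$, so it is a combination of homogeneous sections with coefficients $\zeta_i$. A local splitting therefore gives a relation $\sum\zeta_ig_i=1$, where the $g_i$ are local sections of the dual line bundles. So at each point of $\widetilde X$ some $\zeta_i$ does not vanish, and $O_n\to B$ extends to an equivariant morphism $\widetilde X\to B$.

Over the open orbit this morphism is a homogeneous fiber bundle. Its fiber is a normal projective variety containing $O$ with complement of codimension $\ge2$. Lemma~\ref{proj} completes the proof.
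\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence of projective embeddings}\label{s6}

As usual, we identify $\Pic(\SL(n)/H)$ with $\Chi(H)$.

\begin{theorem}\label{main}
There is an algorithm that, given $P\in\ZZ[\xi_1,\dots,\xi_d]$, produces an integer $n$ and a connected epimorphic subgroup $H\subset\SL(n)$, defined over $\QQ$, with the following properties.
\begin{enumerate}
\item The space $\SL(n)/H$ has a complete $\QQ$-factorial embedding with small boundary.
\item There are linear forms $\alpha_0,\dots,\alpha_d$ on $\Chi(H)_\QQ$ such that, for every projective embedding $X$ with small boundary, $\alpha_0$ is positive on the ample cone of $X$, and all values of $(\alpha_1/\alpha_0,\dots,\alpha_d/\alpha_0)$ on this cone are close to one integer zero $z(X)$ of $P$.
\item Every integer zero of $P$ equals $z(X)$ for some $\QQ$-factorial projective embedding $X$ with small boundary.
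\end{enumerate}
In particular, $\SL(n)/H$ has a projective embedding with small boundary if and only if $P$ has an integer zero.
\end{theorem}

\begin{proof}
Take the $Y$-system of Proposition~\ref{dioph}, and let $O^1$ be given by Theorem~\ref{basic}. Lemma~\ref{hom}(1), applied to $O^1$ and its marked bundles, gives a space $O^2$ whose group is still graded. Proposition~\ref{sl} turns $O^2$ into a space $O^3=O_n$ with linear marked bundles. For large $n$, Lemma~\ref{hom}(2) gives a space $O^4=\SL(n)/H$ with $H$ connected. Consider the linear maps
$$
\Chi(H)_\QQ\to\Pic(O^3)_\QQ\to\Pic(O^2)_\QQ\to\Pic(O^1)_\QQ\xrightarrow{\ \pi\ }\Lambda_\QQ,
$$
where the first and the third are projections and the second is restriction. Pull the forms $\alpha_j$ back to $\Chi(H)_\QQ$.

By Propositions~\ref{kill}(1) and~\ref{sl}(1), the complete embedding of Theorem~\ref{basic}(3) passes from $O^1$ to $O^4$. This proves (1), and shows that $H$ is epimorphic.

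By Propositions~\ref{kill}(2) and~\ref{sl}(2) and Theorem~\ref{basic}(1), the ample cone of a projective small embedding of $O^4$ is mapped to $\Omega$. Proposition~\ref{dioph} attaches an integer zero to each ample class. Since the ample cone is convex, this zero does not depend on the class. This proves (2).

Given an integer zero, the points of $\Omega^+$ where $(\alpha_j/\alpha_0)$ is close to it form a non-empty open set. Theorem~\ref{basic}(2) provides an embedding of $O^1$ with an ample class mapping to this set. Carrying it over to $O^4$, we get (3).

Finally, all the steps are effective over $\QQ$. The surface $Y$ and the subspace $\uu$ are fixed once and for all. The exponent $k_0$ is computed with Gr\"obner bases, and the other parameters are subject to explicit linear conditions. The group $N$ is given by explicit equations. At every step the new subgroup is the stabilizer of a rational point under an explicit action.
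\end{proof}

\begin{corollary}
No algorithm decides, for a connected subgroup $H\subset\SL(n)$ given by equations over $\QQ$, whether $\SL(n)/H$ has a projective embedding with small boundary. No algorithm decides whether the number of such embeddings, up to equivariant isomorphism identical on the open orbit, is finite. Both claims remain true if the input is promised to have a complete embedding with small boundary.
\end{corollary}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, no algorithm decides whether $P$ has an integer zero. For the second claim, regard $P$ as a polynomial in $d+1$ variables. Then the set of projective small embeddings is empty if $P$ has no zeros, and infinite otherwise.
\end{proof}

\begin{remark}
The existence problem is exactly as hard as the halting problem, because it is semidecidable. Indeed, section rings commute with field extensions, so one may work over $\overline\QQ$. Enumerate the points of projectivized $\SL(n)$-modules, and test whether the stabilizer is $H$ and whether the orbit has small boundary in its closure. The normalization of such a closure is a required embedding, and every required embedding appears in this way.
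\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}\label{s7}

\begin{example}
Take $P=\xi(\xi-1)$. Let $\chi_1$ and $\chi_2$ be ample on embeddings with $z(X)=0$ and $z(X)=1$, respectively. Some positive integral combination $\chi$ of them satisfies $\alpha_1(\chi)/\alpha_0(\chi)=\frac12$.

All three characters are ample on $\SL(n)/H$. So their kernels are observable, and the algebras of functions on the corresponding quasiaffine spaces are the section rings. These rings are finitely generated for $\chi_1$ and $\chi_2$. For $\chi$ the ring is not finitely generated, by Lemma~\ref{proj} and Theorem~\ref{main}(2). This answers (Q3) positively.

Moreover, $\Of(\SL(n)/\Ker(\chi))$ is the algebra of invariants of a diagonalizable group in $\Of(\SL(n)/H_1)$. Hence $H_1$ is not a Grosshans subgroup, although $\Ker(\chi_1)$ is. This answers (Q4) negatively.
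\end{example}

\begin{example}
Let $S\subset\ZZ_{\ge0}$ be a recursively enumerable set. By \cite{Ma}, it is the set of first coordinates of the integer zeros of some polynomial. Consider the corresponding space $\SL(n)/H$ and all characters $\chi$ that define its projective embeddings with small boundary. The integers nearest to the numbers $\alpha_1(\chi)/\alpha_0(\chi)$ form exactly the set $S$. If $S$ is not recursive, then for this single homogeneous space no algorithm decides whether a given rational polyhedral cone contains such a character.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ar} I.\,V.~Arzhantsev, {\it Projective embeddings of homogeneous spaces with small boundary}, arXiv:0801.1967.

\bibitem{AH} I.\,V.~Arzhantsev, J.~Hausen, {\it On embeddings of homogeneous spaces with small boundary}, J. Algebra 304 (2006); arXiv:math/0507557.

\bibitem{Av} R.~Avdeev, {\it An epimorphic subgroup arising from Roberts' counterexample}, arXiv:1102.3543.

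\bibitem{BDHK} G.~B\'erczi, B.~Doran, T.~Hawes, F.~Kirwan, {\it Geometric invariant theory for graded unipotent groups and applications}, J. Topol. 11 (2018).

\bibitem{BB} F.~Bien, A.~Borel, {\it Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques II}, C. R. Acad. Sci. Paris S\'er. I 315 (1992).

\bibitem{BBK} F.~Bien, A.~Borel, J.~Koll\'ar, {\it Rationally connected homogeneous spaces}, Invent. Math. 124 (1996).

\bibitem{Cox} D.~Cox, {\it The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995).

\bibitem{El} R.~Elkik, {\it Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem{HK} Y.~Hu, S.~Keel, {\it Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem{KKLV} F.~Knop, H.~Kraft, D.~Luna, Th.~Vust, {\it Local properties of algebraic group actions}, DMV Seminar 13, Birkh\"auser, 1989.

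\bibitem{KM} J.~Koll\'ar, S.~Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{Ma} Yu.~Matiyasevich, {\it Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{Oda} T.~Oda, {\it Convex bodies and algebraic geometry}, Springer, 1988.

\bibitem{Po} B.~Poonen, {\it Automorphisms mapping a point into a subvariety}, J. Algebraic Geom. 20 (2011).

\bibitem{QRT} G.\,R.\,W.~Quispel, J.\,A.\,G.~Roberts, C.\,J.~Thompson, {\it Integrable mappings and soliton equations}, Phys. Lett. A 126 (1988).

\bibitem{St} R.~Steinberg, {\it Nagata's example}, in: Algebraic groups and Lie groups, Austral. Math. Soc. Lect. Ser. 9, Cambridge Univ. Press, 1997.

\end{thebibliography}

\end{document}
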